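\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Claim}[equation]{Claim}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\allowdisplaybreaks

\begin{document}
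\title{Affine Super Yangians, Cosets of $W$-superalgebras\\ and the Truncations of $\cW_{m|n\times\infty}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vertex superalgebra $\cW_{m|n\times\infty}$ interpolates the rectangular $W$-superalgebras of type $A$. Rap\v{c}\'ak conjectured that each monomial on the singularity $xy=z^mw^n$ defines a truncation of it, and that every factorization of the monomial gives a Miura realization of this truncation. We prove the conjecture for $m+n\geq2$ at transcendental level, and we identify each truncation with an affine coset of a $W$-superalgebra. We also compute the determinant of the invariant form and deduce that there are no other truncations. As an application, the affine super Yangian maps with dense image to the universal enveloping algebra of each of these cosets.
\end{abstract}

\section{Introduction}
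Finite $W$-algebras of type $A$ are quotients of Yangians or of their shifted versions. This is due to Ragoucy and Sorba \cite{RS} in the rectangular case, to Brundan and Kleshchev \cite{BK} in general, and to Peng \cite{Pe} for superalgebras. In the affine setting, Schiffmann and Vasserot \cite{SV} and Maulik and Okounkov \cite{MO} related the Yangian of $\widehat{\gl}(1)$ to the principal $W$-algebras and deduced the AGT conjecture. Ueda \cite{U1} (see also \cite{KU}) then mapped the affine super Yangian $Y_{\ve_1,\ve_2}(\widehat{\mathfrak{sl}}(m|n))$ onto a dense subalgebra of the universal enveloping algebra of the rectangular $W$-superalgebra $\cW^k(\gl(ml|nl),(l^{(m|n)}))$.

In Ueda's theorem, $\ve_1$ and $\ve_2$ depend on $k$ and $l$ only through $\alpha=k+(l-1)(m-n)$. Thus one Yangian governs infinitely many $W$-superalgebras, and one would like to know which other vertex superalgebras it governs. Interpolation in $l$ produces a two-parameter vertex superalgebra $\cW_{m|n\times\infty}$. The question then becomes that of finding its \emph{truncations}, that is, its quotients by nonzero proper ideals.

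For $m+n=1$ this algebra is $\cW_{1+\infty}$ (\cite{Lin}). Its expected truncations are the corner algebras of Gaiotto and Rap\v{c}\'ak \cite{GR1}, for which Proch\'azka and Rap\v{c}\'ak \cite{PR2} proposed Miura realizations by pseudo-differential operators. Creutzig and Linshaw \cite{CL} proved that the corner algebras with a vanishing label are simple quotients of $\cW_{1+\infty}$.

For $m+n\geq2$, Rap\v{c}\'ak \cite{Ra} conjectured that every monomial on the threefold $xy=z^mw^n$ gives a truncation, realized by a product of elementary Miura operators, and that equal monomials give equal algebras. Descriptions of such truncations as cosets were proposed in \cite{PR1}, \cite{CH} and \cite{EP}; related conjectures appear in \cite{CKL}. Gaiotto, Rap\v{c}\'ak and Zhou \cite{GRZ} constructed $\cW_{m|0\times\infty}$ and its coproduct rigorously and related it to the affine Yangian. Ueda \cite{U2} constructed homomorphisms from affine Yangians to non-rectangular $W$-algebras with a view to their cosets. To our knowledge, the conjectures themselves have remained open. In this article, we prove Rap\v{c}\'ak's conjecture together with the coset description, and we show that his list of truncations is complete.

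Let us fix $m\geq1$ and $n\geq0$ with $m+n\geq2$, and set
\[
U=\C^{m|n},\qquad u=m-n,\qquad\alpha=\kappa-u .
\]
We write $\cW^\kappa_\infty(h)$ for $\cW_{m|n\times\infty}$. It is freely generated by the entries of matrices $W^{(r)}$ of size $m|n$ and weight $r\geq1$, which we collect in the pseudo-differential operator
\begin{equation}\label{Lax}
\cL=\sum_{r\geq0}W^{(r)}(\alpha\partial)^{h/\alpha-r},\qquad W^{(0)}=1.
\end{equation}
The rectangular $W$-superalgebra of level $k=\kappa-lu$ is a quotient of $\cW^\kappa_\infty(l\alpha)$.

We attach to each monomial $\mu$ of $\C[x,y,z,w]/(xy-z^mw^n)$ a number $h_\mu$, additive in $\mu$, by
\[
h_x=\alpha,\qquad h_y=-\kappa,\qquad h_z=-1,\qquad h_w=1.
\]
For $e=x,y,z,w$, let $\cL_e$ be the image of $\cL$ in the simple quotient $\cN(e)$ of $\cW^\kappa_\infty(h_e)$. These four operators are written down explicitly below. The \emph{Miura algebra} $\cN(e_1\cdots e_p)$ of a word is the subalgebra of $\cN(e_1)\otimes\cdots\otimes\cN(e_p)$ generated by the coefficients of $\cL_{e_1}\cdots\cL_{e_p}$.

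For $V=\C^{c|d}$ and $l\geq1$, let $\cW^\kappa(l;V)$ be the $W$-superalgebra of $\gl(ml+c|nl+d)$ for the nilpotent element of type $(l^m,1^c\,|\,l^n,1^d)$ at shifted level $\kappa$. For $l=0$, let it be the tensor product of the affine vertex superalgebra of $\gl(V)$ and the $\beta\gamma$-system on $\Hom(U,V)$. In each case there is an affine $\gl(V)$-subalgebra, and we denote its commutant by $\cY^\kappa(l;V)$. Our main result is the following.

\begin{Theorem}\label{T1}
Suppose that $\kappa$ is transcendental.
\begin{enumerate}
\item[\textup{(1)}] The Miura algebra of a word is a quotient $\cW^\kappa_\infty(h_\mu)/I_\mu$ which depends only on the monomial $\mu$ represented by the word.
\item[\textup{(2)}] For all $l,c,d\geq0$, this quotient is isomorphic to $\cY^\kappa(l;\C^{c|d})$ if $\mu=x^lz^cw^d$, and to $\cY^{u-\kappa}(l;\C^{c|d})$ if $\mu=y^lz^cw^d$. Its character is given by \eqref{char}.
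\item[\textup{(3)}] For every $h\in\C$, the nonzero proper graded ideals of $\cW^\kappa_\infty(h)$ are exactly the $I_\mu$ with $h_\mu=h$. If there are any, they form a single chain $I_\mu\supsetneq I_{\mu zw}\supsetneq I_{\mu z^2w^2}\supsetneq\cdots$.
\end{enumerate}
\end{Theorem}

For example, the case $l=1$, $n=d=0$ says that the commutant of $\widehat{\gl}(c)$ in $\widehat{\gl}(m+c)$ at level $k$ is the simple quotient of $\cW_\infty^{k+m+c}(k)$, as predicted in \cite{CH} and \cite{EP}. For $l=0$ both descriptions in (2) apply, which gives the duality $\cY^\kappa(0;V)\cong\cY^{u-\kappa}(0;V)$ of diagonal cosets.

The next theorem holds without the assumption of transcendence. The exponents $\dim(I_\mu)_\Delta$ in it are the integers determined by Theorem~\ref{T1}(2).

\begin{Theorem}\label{T2}
In the PBW basis of weight $\Delta$, the determinant of the invariant form of $\cW^\kappa_\infty(h)$ is
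\[
C\,\alpha^{a}\kappa^{b}\prod_\mu(h-h_\mu)^{\dim(I_\mu)_\Delta},
\]
where $C\in\Q^\times$ and $a,b\in\Z$ depend only on $m,n,\Delta$. In particular, for every complex $\kappa\neq0,u$, the algebra $\cW^\kappa_\infty(h)$ is graded simple if and only if $h\notin\Z\alpha+\Z$.
\end{Theorem}

Finally, Ueda's theorem extends to all truncations.

\begin{Theorem}\label{T3}
Suppose that $m,n\geq2$, $m\neq n$, or that $m\geq3$, $n=0$. Let $\alpha\neq0$, $\ve_1=\alpha/u$ and $\ve_2=-1-\alpha/u$. For every $h$, there is a homomorphism with dense image
\[
\Phi\colon Y_{\ve_1,\ve_2}(\widehat{\mathfrak{sl}}(m|n))\to\mathcal U(\cW^\kappa_\infty(h)).
\]
Hence, for transcendental $\kappa$, this Yangian maps with dense image to $\mathcal U(\cY^\kappa(l;V))$ and to $\mathcal U(\cY^{u-\kappa}(l;V))$ for all $l$ and $V$.
\end{Theorem}

We do not treat Theorem~\ref{T1} for algebraic $\kappa$. Several ideas in the proofs come from earlier work. The free field limit, and the suggestion to combine it with the invariant theory of supergroups, are from \cite{CL}. Our Miura operator for a coset is modelled on the description of Miura operators as bilocal fields in \cite{GR2} (see also \cite{GZ}). The chain of ideals parallels the classification of ideals in Deligne's category by Comes \cite{Co}. The main new step is Theorem~\ref{adm}. The argument of \cite{CL} identifies a coset by a uniqueness theorem for $\cW_{1+\infty}$. We show instead that the first relation of $\cW^\kappa_\infty(h)$ to fail in a coset would be additive under the coproduct, and that this is impossible.

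The plan of the paper is as follows. Section 2 constructs generators of the cosets, and Section 3 defines $\cW^\kappa_\infty(h)$. In Section 4, we show that the cosets are truncations and classify the ideals at the corresponding values of $h$. Section 5 treats the Miura algebras, Section 6 the determinant, and Section 7 the Yangian. The appendix shows that $\cW^\kappa_\infty(h)$ is generated in weights one and two.

\section{Generators of $W$-superalgebras and of their cosets}
Let $V=\C^{c|d}$ and $v=c-d$. The indices $i,j,k$ refer to $U$, the indices $a,b$ to $V$, and $A,B$ to $U\oplus V$. Repeated indices are summed. We write formulas as if all indices were even, the signs being supplied by the Koszul rule. In particular, $\tr$ is the supertrace, $\delta_{ii}=u$ and $\delta_{aa}=v$. Vertex superalgebras are graded by non-negative weights, and $\ch$ is the graded dimension. An \emph{ideal} is a graded subspace stable under all modes. We often omit the superscript $\kappa$.

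All our algebras are defined over $\Q(\kappa)$. For transcendental $\kappa$, there is an isomorphism from $\C$ to the field of complex Puiseux series in $\ve$ which sends $\kappa$ to $\ve^{-2}$. We may therefore work over this field. Let $\cO$ be its valuation ring. Suppose that a vertex superalgebra $F$ has an $\cO$-form $F_\cO$ which is free of finite rank in each weight. The \emph{limit} $\overline X$ of a graded subspace $X\subset F$ is the image of $X\cap F_\cO$ in $F_\cO\otimes_\cO\C$. It has the same character as $X$. The limit of a subalgebra $X$ is a subalgebra, and the limit of an ideal of $X$ is an ideal of $\overline X$.

Let $\cA^\kappa(V)$ be the universal affine vertex superalgebra generated by a matrix $J$ with
\begin{equation}\label{aff}
(J_{ab})_{(0)}J_{a'b'}=\delta_{ab'}J_{a'b}-\delta_{a'b}J_{ab'},\qquad
(J_{ab})_{(1)}J_{a'b'}=(\kappa-v)\delta_{ab'}\delta_{a'b}+\delta_{ab}\delta_{a'b'}.
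\end{equation}
We set $\cA=\cA^\kappa(U)$. For the $\cO$-form generated by $\bar J=\ve J$, the limit is a non-degenerate Heisenberg superalgebra. Hence no nonzero vector of positive weight is killed by all $J_{(p)}$ with $p>0$, and $\cA^\kappa(V)$ is simple.

The algebra $\cW(0;V)$ is generated by the currents $J^V$ of $\cA^\kappa(V)$ and by free fields $\beta_{ia},\gamma_{ai}$ of weight $1/2$ with $(\gamma_{ai})_{(0)}\beta_{jb}=\delta_{ij}\delta_{ab}$. The matrix $K=J^V+\gamma\beta$ generates $\cA^\alpha(V)$, and
\begin{equation}\label{Kact}
(K_{ab})_{(0)}\beta_{ib'}=\delta_{ab'}\beta_{ib},\qquad (K_{ab})_{(0)}\gamma_{a'i}=-\delta_{a'b}\gamma_{ai}.
\end{equation}
The \emph{charge} is the eigenvalue of $(\tr K)_{(0)}$; it is $1$ on $\beta$ and $-1$ on $\gamma$. Let
\[
F(l;V)=\cA^{\otimes l}\otimes\cW(0;V),
\]
and let $J^{[s]}$ be the currents of the $s$-th factor. We use the $\cO$-form generated by $\bar J^{[s]},\bar J^V,\beta,\gamma$.

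Let $\mathsf S=\frac1{2\alpha}(K_{ab})_{(-1)}K_{ba}$ be the Sugawara vector. The operator $D=\partial-\mathsf S_{(0)}$ commutes with all $K_{(p)}$. We say that a matrix $G=(G_{ia})$ is \emph{of type $\beta$} if the $K_{(p)}$ with $p\geq0$ act on it as they act on $\beta$. Then $DG$ is again of type $\beta$, and
\[
\alpha DG_{ia}=\alpha\partial G_{ia}-(K_{ba})_{(-1)}G_{ib}.
\]

\begin{Lemma}\label{proj}
Let $F$ be a vertex superalgebra containing $K$, on which $\gl(V)$ acts locally finitely with integral weights. Then
\[
F=F^K\oplus\sum_{p>0}K_{(-p)}F,\qquad F^K=\{X\mid K_{(p)}X=0\text{ for all }p>0\}.
\]
The projection $\pi$ onto $F^K$ commutes with $\gl(V)$ and with every operator commuting with all $K_{(p)}$. It preserves every graded subalgebra containing $K$, and $\pi\partial X=\partial\pi X$ for $\gl(V)$-invariant $X$. For $F=F(l;V)$, it preserves the $\cO$-form, and its limit fixes the elements which do not involve $\bar J^V$.
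\end{Lemma}
\begin{proof}
Filter $F$ by the $K$-submodules generated in bounded weights. Each subquotient is generated by vectors on which $\mathsf S_{(1)}$ acts as $\Omega/2\alpha$, where the Casimir operator $\Omega$ has integer eigenvalues. Thus $F=\bigoplus_{N\geq0}F[N]$, where $F[N]$ collects the generalized eigenvalues of $\mathsf S_{(1)}$ in $N+\alpha^{-1}\Q$. The mode $K_{(p)}$ maps $F[N]$ to $F[N-p]$. For $N>0$, the operator
\[
\sum_{p>0}(K_{ab})_{(-p)}(K_{ba})_{(p)}=\alpha\mathsf S_{(1)}-\Omega/2
\]
is invertible on $F[N]$. Hence $F^K=F[0]$, and the second summand is $\bigoplus_{N>0}F[N]$. The commutation properties follow; note that $\pi\partial=\pi D=D\pi$. For $F(l;V)$, the operator $\mathsf S_{(1)}$ preserves the $\cO$-form, and eigenvalues with different $N$ stay distinct in the limit. Its limit measures the weight carried by $\bar J^V$, which gives the last assertion.
\end{proof}

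Next, we recall the $W$-superalgebras. For $l\geq1$, we define $\cW(l;V)$ as the quantum Hamiltonian reduction of $\cA^\kappa(U^{\oplus l}\oplus V)$ for the even good grading with
\[
\mathfrak g_0=\gl(U)^{\oplus(l-1)}\oplus\gl(U\oplus V).
\]
(For the comparison of different good gradings, see \cite{AKM}.) The algebra $\cW_l=\cW(l;0)$ is the rectangular $W$-superalgebra of \cite{U1}. By \cite[Theorem 4.1]{KW}, $\cW(l;V)$ is freely generated by fields labelled by a basis of the centralizer of the nilpotent element. We add half the charge to the weights of \cite{KW}. The generators then span
\begin{equation}\label{type}
\begin{gathered}
\End U\text{ in each weight }1,\dots,l,\qquad\End V\text{ in weight }1,\\
\Hom(V,U)\text{ in weight }l+\tfrac12,\qquad\Hom(U,V)\text{ in weight }\tfrac12 .
\end{gathered}
\end{equation}

\begin{Lemma}[Genra \cite{Ge}]\label{Genra}
The Miura map embeds $\cW(l;V)$ in $\cA^{\otimes(l-1)}\otimes\cA^\kappa(U\oplus V)$. Its image is the intersection of the $l-1$ subalgebras obtained by replacing two adjacent factors by $\cW(2;0)$ or, for the last pair, by $\cW(2;V)$.
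\end{Lemma}
\begin{proof}
We recall the argument, since we also need it for $\gl(N|N)$. The algebra $\cW(l;V)$ consists of the $0$-cocycles of the reduced BRST complex of \cite{KW}. This complex is generated by the currents of $\mathfrak g_{\leq0}$ and the ghosts $\psi$ of $\mathfrak n=\mathfrak g_{>0}$. The good grading gives it a non-negative depth, and the differential is $\mathsf d=\mathsf d_0+\mathsf d_1$, where $\mathsf d_p$ raises the depth by $p$. Rescale the currents of depth zero by $\ve$ and the other currents by $\ve^2$. The limit of $\mathsf d_0$ is the Chevalley--Eilenberg differential for the gauge action of $\mathfrak n[t]$ on $\mathfrak n$-valued connections. This action is transitive with stabilizer $\mathfrak n$, so the cohomology of the limit is the tensor product of the depth zero part and $H^\bullet(\mathfrak n)$. By semicontinuity, $H^0(\mathsf d_0)$ has depth $0$ and $H^1(\mathsf d_0)$ has depth $1$. Therefore an element $X$ of depth zero extends to a cocycle if and only if $\mathsf d_1X$ is $\mathsf d_0$-exact, and the extension is unique. The depth one part of the complex is a direct sum over the adjacent pairs.
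\end{proof}

Let $E$ denote the currents of $\cA^\kappa(U\oplus V)$. Then $K=(E_{ab})$ is the affine $\gl(V)$-subalgebra which defines the coset $\cY(l;V)$.

\begin{Lemma}\label{rank2}
The subalgebra $\cW(2;V)\subset\cA\otimes\cA^\kappa(U\oplus V)$ contains $J_{ij}+E_{ij}$, $E_{aA}$ and
\[
Z_{iA}=\alpha\partial E_{iA}+J_{ij}E_{jA}-(E_{bA})_{(-1)}E_{ib}.
\]
\end{Lemma}
\begin{proof}
Let $X_{iA}$ be the currents of depth one. The differential is given by
\begin{gather*}
\mathsf dJ_{ij}=\psi_{ij},\qquad\mathsf dE_{iA}=-\psi_{iA},\qquad\mathsf dE_{aA}=0,\\
\mathsf dX_{iA}=\kappa\partial\psi_{iA}+(J_{ij})_{(-1)}\psi_{jA}-(E_{BA})_{(-1)}\psi_{iB}.
\end{gather*}
Since $(E_{jA})_{(-1)}\psi_{ij}=(\psi_{ij})_{(-1)}E_{jA}+u\partial\psi_{iA}$, we obtain $\mathsf d(X_{iA}+Z_{iA})=(\kappa-u-\alpha)\partial\psi_{iA}=0$.
\end{proof}

The next map is the Wakimoto realization for a maximal parabolic subalgebra (cf.\ \cite{Fr}). Through it, we regard $\cW(l;V)$ as a subalgebra of $F(l;V)$.

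\begin{Lemma}\label{rigid}
The formulas
\[
E_{ij}=J_{ij}-\beta_{ia}\gamma_{aj},\qquad E_{ia}=((\alpha D+J)\beta)_{ia},\qquad E_{ai}=\gamma_{ai},\qquad E_{ab}=K_{ab}
\]
define an embedding $\cW(1;V)=\cA^\kappa(U\oplus V)\to\cA\otimes\cW(0;V)$. The intersection of $\cY(1;V)$ with $1\otimes\cW(0;V)$ consists of the scalars.
\end{Lemma}
\begin{proof}
All OPEs except that of $E_{ia}$ with $E_{jb}$ follow directly from \eqref{aff} and \eqref{Kact}. By the Jacobi identity, they imply that $(E_{ia})_{(p)}E_{jb}$ commutes with $\gamma$ for $p\geq0$. This element thus does not involve $\beta$. It has charge $2$, so it vanishes.

Filter the target by $\deg\beta=\deg\gamma=1$, $\deg J^V=3$ and $\deg J=N\geq4$. The symbols of the four blocks of $E$ are $J$, $J\beta$, $\gamma$ and $J^V$. They and their derivatives are algebraically independent, as one sees by inverting $J$. This proves injectivity. Given an element $X$ of the source, take $N$ large. The degree in $J$ of the symbol of $X$ is then the maximal number of factors $E_{iA}$ in its PBW expansion. So if $X\in1\otimes\cW(0;V)$, then $X$ is a polynomial in $\gamma$ and $K$. If moreover $X\in\cY(1;V)$, then $X$ has charge zero. It therefore lies in $\cA^\alpha(V)$ and commutes with $K$, so it is a scalar.
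\end{proof}

A \emph{Lax operator of parameter $h$} over a vertex superalgebra $\cV$ is an expression \eqref{Lax} in which $W^{(r)}$ is an even matrix with entries of weight $r$ in $\cV$. Given Lax operators over $\cV'$ and $\cV''$, the Leibniz rule defines their product over $\cV'\otimes\cV''$, and the parameters add. The first example is $\cL_x=\alpha\partial+J$ over $\cA$. For $G$ of type $\beta$ and $r\geq0$, we set
\[
Q_r(G)_{ik}=C_r\,\pi\big((\gamma_{ak})_{(-1-r)}G_{ia}\big),\qquad C_r=-\prod_{s=1}^r(-v-s\alpha).
\]
We define a Lax operator of parameter $-v$ over $\cY(0;V)$ by
\[
\cL_V=(\alpha\partial)^{-v/\alpha}+\sum_{r\geq0}Q_r(\beta)(\alpha\partial)^{-v/\alpha-1-r}.
\]

\begin{Lemma}\label{rec}
Let $G$ be of type $\beta$, and let $J$ be a matrix of currents commuting with $K$ and $\gamma$. Then
\[
Q_r((\alpha D+J)G)=\alpha\partial Q_r(G)+JQ_r(G)+Q_{r+1}(G).
\]
\end{Lemma}
\begin{proof}
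This follows from $\pi K_{(-1)}=0$, from $C_{r+1}=-(v+(r+1)\alpha)C_r$, and from
\[
\gamma_{(-1-r)}\partial=\partial\gamma_{(-1-r)}-(r+1)\gamma_{(-2-r)},\qquad
[(\gamma_{ak})_{(-1-r)},(K_{ba})_{(-1)}]=v(\gamma_{bk})_{(-2-r)}.\qedhere
\]
\end{proof}

\begin{Lemma}\label{limit}
Consider a product, in any order, of $l$ operators $\cL_x$ and of operators $\cL_{V_\nu}$ with $\bigoplus_\nu V_\nu=V$. Let $l_\nu$ be the number of factors $\cL_x$ to the left of $\cL_{V_\nu}$, and set $G^+=(\partial^{l_\nu}\beta_\nu)_\nu$ and $G^-=((-\partial)^{l-l_\nu}\gamma_\nu)_\nu$. After rescaling, the coefficient $W^{(r)}$ of the product has the limit
\[
P^{(r)}=\sum_{s=1}^l\binom{s-1}{r-1}\partial^{r-1}\bar J^{[s]}\quad(1\leq r\leq l),\qquad\quad G^+\partial^{r-l-1}G^-\quad(r>l).
\]
\end{Lemma}
\begin{proof}
Up to the formal factors $\alpha^{h/\alpha}$, we have
\[
\cL_x=\partial+\ve\bar J+O(\ve^3),\qquad\cL_V=(1-\ve^2\beta\partial^{-1}\gamma+O(\ve^3))\partial^{-v/\alpha}.
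\]
Since $v/\alpha=O(\ve^2)$, moving the fractional powers to the right changes the product by $O(\ve^3)$. In the remaining operator, the term of order $\ve$ is $\ve\sum_s\partial^{s-1}\bar J^{[s]}\partial^{l-s}$. The part with negative powers of $\partial$ is $-\ve^2G^+\partial^{-1}G^-+O(\ve^3)$.
\end{proof}

The $P^{(r)}$ freely generate a subalgebra $P$ with character
\[
P_l(q)=\ch\Sym\Big(\bigoplus_{r=1}^lq^r\End U[q]\Big).
\]
Write the span of the derivatives of $G^+$ as $H_+\otimes V^*$, and that of $G^-$ as $H_-\otimes V$. Let $M$ be the algebra of $\gl(V)$-invariant polynomials in these fields. By Schur--Weyl duality for $\gl(c|d)$ (\cite{Se}, \cite{BR}), the Schur module $S_\lambda V$ is nonzero exactly when $\lambda_{c+1}\leq d$, and these modules are simple and pairwise non-isomorphic. Moreover, $M$ is spanned by products of contractions, and
\begin{equation}\label{Howe}
M=\bigoplus_{\lambda_{c+1}\leq d}M_\lambda,\qquad M_\lambda=S_\lambda H_+\otimes S_\lambda H_- .
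\end{equation}
Hence the limits in Lemma~\ref{limit} strongly generate $P\otimes M$.

\begin{Theorem}\label{gen}
The coefficients of $\cL_x^{[1]}\cdots\cL_x^{[l]}\cL_V$ strongly generate $\cY(l;V)$. Its limit is $P\otimes M$ with $G^+=\partial^l\beta$ and $G^-=\gamma$, and
\begin{equation}\label{char}
\ch\cY(l;V)=P_l(q)\sum_{\lambda_{c+1}\leq d}q^{l|\lambda|}s_\lambda(q)^2,\qquad s_\lambda(q)=\ch S_\lambda(q^{1/2}U[q]).
\end{equation}
\end{Theorem}
\begin{proof}
The coefficients commute with $K$. Let us show that they lie in $\cW(l;V)$. This is clear for $l=0$. By Lemma~\ref{rec}, they are
\begin{align*}
&\pi(E_{ij}),\quad Q_r((E_{ia}))&&\text{if }l=1,\\
&\pi(J_{ij}+E_{ij}),\quad\pi(Z_{ij}),\quad Q_r((Z_{ia}))&&\text{if }l=2.
\end{align*}
So Lemmas~\ref{proj} and \ref{rank2} settle $l\leq2$, and Lemma~\ref{Genra} gives the general case. For the same reason, $\cW(l;V)$ contains $(\alpha D+J^{[1]})\cdots(\alpha D+J^{[l]})\beta$, whose rescaled limit is $\partial^l\beta$.

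The limit of $\cW(l;V)$ thus contains the algebra freely generated by $P^{(r)}$, $\bar J^V$, $\partial^l\beta$ and $\gamma$. By \eqref{type}, the two have the same character and so coincide. The limit of $\cY(l;V)$ commutes with $\bar J^V$ and is $\gl(V)$-invariant, so it is contained in $P\otimes M$. The theorem now follows from Lemma~\ref{limit}.
\end{proof}

\section{OPEs of rectangular $W$-superalgebras and their interpolation}
We now construct $\cW_\infty(h)$; for $n=0$, see also \cite{GRZ}. The algebra $\cW_l$ is freely generated by the coefficients $W^{(1)},\dots,W^{(l)}$ of $\cL_x^{[1]}\cdots\cL_x^{[l]}$ (\cite{AM}, \cite{U1}, or Theorem~\ref{gen} with $V=0$).

We give degree $r$ to every mode of an entry of $W^{(r)}$. An \emph{expression of degree $\leq N$} is a linear combination of products of modes, of total degree $\leq N$, applied to the vacuum. We fix an order on the negative modes and call the resulting PBW vectors \emph{ordered monomials}.

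Filter $\cA^{\otimes l}$ by the number of currents. The symbols of the $W^{(r)}$ are the coefficients of
\begin{equation}\label{symb}
T(t)=(1+t^{-1}J^{[1]})\cdots(1+t^{-1}J^{[l]}).
\end{equation}
The map from the $J^{[s]}$ to these coefficients is \'etale where the $J^{[s]}$ are distinct scalars. So the symbols of the ordered monomials are linearly independent. It follows that this filtration induces the degree filtration on $\cW_l$, and that the structure constants of $\cW_l$ lie in $\Q[\alpha]$.

We write the OPEs as
\begin{equation}\label{OPE}
(W^{(r)}_1)_{(p)}W_2^{(s)}=R^{r,s}_p\qquad(p\geq0),
\end{equation}
where the subscripts refer to the factors of $\End U\otimes\End U$. Here $R^{r,s}_p$ is a combination of ordered monomials of weight $r+s-p-1$, hence of degree $<r+s$. We call $r+s$ the \emph{height} of the relation. By the commutator formula and induction on the degree, any expression of degree $\leq N$ can be rewritten in ordered monomials using only relations of height $\leq N$. This \emph{straightening} is valid in any vertex superalgebra in which those relations hold.

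\begin{Lemma}
For fixed $\alpha$, the coefficients of $R^{r,s}_p$ are polynomials in $l$ for large $l$.
\end{Lemma}
\begin{proof}
We use induction on the height. Let $\rho\colon\cA^{\otimes(l+1)}\to\cA^{\otimes l}$ project the first factor onto the vacuum. The generators of $\cW_{l+1}$ are $W^{(r)}+\alpha\partial W^{(r-1)}+JW^{(r-1)}$ in terms of those of $\cW_l$. So $\rho$ sends an expression in $\cW_{l+1}$ to the same expression in $\cW_l$ plus an expression of lower degree which does not depend on $l$. Apply $\rho$ to \eqref{OPE} and straighten. If $f_X(l)$ is the coefficient of an ordered monomial $X$ in $R^{r,s}_p$, we obtain
\[
f_X(l+1)-f_X(l)=g_X(l)+\sum_{\deg X'>\deg X}g_{X,X'}(l)f_{X'}(l+1)
\]
for large $l$, with polynomials $g_X$ and $g_{X,X'}$. Descending induction on $\deg X$ completes the proof.
\end{proof}

\begin{Definition}
Let $\cW_\infty$ be the free $\Q[\alpha^{\pm1},h]$-module on the ordered monomials, with the products obtained by substituting $l=h/\alpha$ in the structure constants of $\cW_l$ for large $l$. We denote its specializations by $\cW^\kappa_\infty(h)$.
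\end{Definition}

Each axiom of a vertex superalgebra is a polynomial identity which holds for all large $l$, so $\cW_\infty$ is a vertex superalgebra. We refer to this kind of argument as \emph{interpolation}.

For $\xi\in\End U$, put $W^{(r)}(\xi)=\tr(\xi W^{(r)})$ and $\hat\xi=\xi+\alpha^{-1}\tr\xi$. By \eqref{aff}, the operator $\cL_x$ satisfies $[W^{(1)}(\xi)_{(p)},\cL(t)]=[\cL(t),\hat\xi t^p]$, and this identity is preserved by products. By interpolation, we have in $\cW_\infty$
\begin{equation}\label{gauge}
W^{(1)}(\xi)_{(0)}W^{(s)}=[W^{(s)},\xi],\qquad
W^{(1)}(\xi)_{(p)}W^{(s)}=\prod_{r=s-p}^{s-1}(h-r\alpha)\,W^{(s-p)}\hat\xi\quad(1\leq p\leq s).
\end{equation}

For any Lax operator $\cL$ of parameter $h$, the \emph{defect} $\Theta^{r,s}_p(\cL)$ is the left side of \eqref{OPE} minus the right side, with $l=h/\alpha$. We call $\cL$ \emph{admissible} if all its defects vanish. By straightening, this means that its coefficients generate a quotient of $\cW_\infty(h)$.

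\begin{Lemma}\label{add}
Suppose that all defects of $\cL'$ and $\cL''$ of height $<N$ vanish. Then, for $r+s\leq N$,
\[
\Theta^{r,s}_p(\cL'\cL'')=\Theta^{r,s}_p(\cL')\otimes1+1\otimes\Theta^{r,s}_p(\cL'').
\]
In particular, if two of $\cL'$, $\cL''$, $\cL'\cL''$ are admissible, so is the third. The operator $\cL_x$ is admissible.
\end{Lemma}
\begin{proof}
Expand the left side into tensors. Apart from the two terms in which $(W_1^{(r)})_{(p)}W_2^{(s)}$ stands in one factor, both factors of every tensor have degree $<r+s$ and can be straightened. The difference of the two sides is therefore a combination of tensor products of ordered monomials, whose coefficients are universal polynomials in the parameters $h',h''$. These polynomials vanish, as we see from $\cW_{l'+l''}\subset\cW_{l'}\otimes\cW_{l''}$ for large $l',l''$. The second assertion follows by induction on $N$. The same induction, applied to $\cW_{l+1}\subset\cA\otimes\cW_l$ for large $l$, gives the last one.
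\end{proof}

Thus the product of Lax operators defines a coproduct $\cW_\infty(h'+h'')\to\cW_\infty(h')\otimes\cW_\infty(h'')$. The following extension of Ueda's generation theorem \cite[Section 3]{U1} is proved in the appendix.

\begin{Theorem}\label{two}
Over $\Q[\alpha^{\pm1},h]$, the algebra $\cW_\infty$ is generated by the entries of $W^{(1)}$ and the off-diagonal entries of $W^{(2)}$.
\end{Theorem}

\section{Cosets as truncations}
\begin{Theorem}\label{adm}
The operator $\cL_V$ is admissible. Hence $\cY(l;V)$ is a quotient of $\cW_\infty(l\alpha-v)$.
\end{Theorem}
\begin{proof}
The second assertion follows from the first by Theorem~\ref{gen} and Lemma~\ref{add}.

First, we check \eqref{gauge} for $\cL_V$. Here $W^{(1)}=-\beta\gamma-\alpha^{-1}\tr K$, and its modes commute with $\pi$. For $p\geq0$, we have
\[
[W^{(1)}(\xi)_{(p)},\gamma_{(p')}]=(\gamma\hat\xi)_{(p+p')},\qquad W^{(1)}(\xi)_{(p)}\beta=-\delta_{p,0}\hat\xi\beta,\qquad(\gamma_{ak})_{(0)}\beta_{ia}=v\delta_{ik}.
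\]
Together with the formula for $C_r$, these give \eqref{gauge} with $h=-v$. By skew-symmetry, all defects with $r=1$ or $s=1$ vanish.

Assume that the defects of height $<N$ vanish, where $N\geq3$. Let $\cL=\cL_x\cL_V$, with coefficients $W^{(r)}$ and parameter $h=\alpha-v$. For $r+s=N$, Lemma~\ref{add} gives
\[
\Theta^{r,s}_p(\cL)=1\otimes\Theta^{r,s}_p(\cL_V).
\]
The left side has entries in $\cY(1;V)$. By Lemma~\ref{rigid}, they are scalars. The only defects of height $N$ which may be nonzero are therefore those of weight zero,
\[
\theta^{r,s}=\Theta^{r,s}_{N-1}(\cL)=\Theta^{r,s}_{N-1}(\cL_V)\in\End U\otimes\End U .
\]

To show that these vanish, we examine the defects of weight one and height $N+1$. Let $r,s\geq2$ and $r+s=N+1$. Expand $\Theta^{r,s}_{N-1}(\cL)$ as in Lemma~\ref{add}. A scalar defect of height $N$ contributes only when the first tensor factor carries the weight one, that is, when it is a single current $J$. Hence
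\[
\Theta^{r,s}_{N-1}(\cL)=1\otimes\Theta^{r,s}_{N-1}(\cL_V)+J_1\theta^{r-1,s}+J_2\theta^{r,s-1}.
\]
Since $W^{(1)}-J$ has entries in $1\otimes\cW(0;V)$, another application of Lemma~\ref{rigid} gives
\begin{equation}\label{wt1}
\Theta^{r,s}_{N-1}(\cL)=W^{(1)}_1\theta^{r-1,s}+W^{(1)}_2\theta^{r,s-1}.
\end{equation}
The relations \eqref{gauge} hold for $\cL$, as they are preserved by products. So $\frac\alpha\kappa(\tr W^{(1)})_{(1)}$ is a derivation of $\cY(1;V)$ which sends $W^{(r)}$ to $(h-(r-1)\alpha)W^{(r-1)}$. The same is true in $\cW_\infty(h)$, where there are no defects. Applying this derivation to \eqref{wt1}, we obtain
\[
(h-(r-1)\alpha)\theta^{r-1,s}+(h-(s-1)\alpha)\theta^{r,s-1}=h\theta^{r-1,s}+h\theta^{r,s-1}.
\]
Thus $(r-1)\theta^{r-1,s}+(s-1)\theta^{r,s-1}=0$. Since $\theta^{1,N-1}=0$, all the scalar defects of height $N$ vanish.
\end{proof}

Let $I(l;V)$ be the kernel of $\cW_\infty(l\alpha-v)\to\cY(l;V)$. Fix $l\geq0$ and $v\in\Z$. Let $V_0,V_1,\dots$ be the superspaces of superdimension $v$, with $V_{a+1}=V_a\oplus\C^{1|1}$.

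\begin{Theorem}\label{ideals}
The nonzero ideals of $\cW_\infty(l\alpha-v)$ are
\[
\cW_\infty(l\alpha-v)\supsetneq I(l;V_0)\supsetneq I(l;V_1)\supsetneq\cdots,
\]
and their lowest weights are strictly increasing.
\end{Theorem}
\begin{proof}
If $V_a=\C^{c|d}$, let $\lambda(a)$ be the rectangle with $c+1$ rows and $d+1$ columns. Put $\lambda(-1)=\emptyset$, and define
\begin{equation}\label{chi}
\chi_a=P_l(q)\sum_{\lambda\supset\lambda(a)}q^{l|\lambda|}s_\lambda(q)^2 .
\end{equation}
By the Cauchy decomposition of $\Sym(H_+\otimes H_-)$ and the graded isomorphism
\begin{equation}\label{Cauchy}
H_+\otimes H_-\cong\bigoplus_{r>l}q^r\End U[q],
\end{equation}
we have $\chi_{-1}=\ch\cW_\infty$. By \eqref{char}, $\chi_a=\ch I(l;V_a)$ for $a\geq0$. The lowest exponent of $\chi_a$ is strictly increasing in $a$.

\begin{Claim}\label{cl}
Every ideal of the limit $P\otimes M$ of $\cY(l;V_b)$ has character $\chi_a-\chi_b$ for some $-1\leq a\leq b$.
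\end{Claim}
\begin{proof}
The modes of the $P^{(r)}$ span all $\bar J^{[s]}_{(p)}$ with $p>0$. So an ideal has the form $P\otimes M'$, where $M'$ is an ideal of $M$. For $N\geq l$, the modes of $\partial^N\beta_{ia}\,\gamma_{ak}$ are, up to sign,
\[
\sum_{p+p'=\mathrm{const}}(p+1)\cdots(p+N)\,{:}(\beta_{ia})_{(p)}(\gamma_{ak})_{(p')}{:}\,.
\]
Only finitely many terms act on a given vector. Varying $N$, we see that each single term with $p\notin\{-1,\dots,-l\}$ preserves $M'$. These terms include the matrix units of $\gl(H_+)\oplus\gl(H_-)$, the multiplications by contractions, and the second order differential operators dual to contractions. The summands in \eqref{Howe} are simple and pairwise non-isomorphic under $\gl(H_+)\oplus\gl(H_-)$. Thus $M'$ is a sum of some of the $M_\lambda$. Let $\Lambda$ consist of these $\lambda$ and of all $\lambda$ with $S_\lambda V_b=0$.

Choose even basis vectors $e_1,e_2,\ldots\in H_+$ and $f_1,f_2,\ldots\in H_-$, and write $\langle e,f\rangle$ for the contraction. Map $\C[\mathfrak S_N]$ to $M$ by $\sigma\mapsto\prod_r\langle e_{\sigma(r)},f_r\rangle$. The preimage $\mathfrak a_N$ of $M'$ is the sum of the blocks labelled by $\Lambda$. Multiplication by $\langle e_{N+1},f_{N+1}\rangle$ shows that $\mathfrak a_N\subset\mathfrak a_{N+1}$. Hence $\Lambda$ is closed under adding a box.

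The differential operator dual to $\langle e_N,f_N\rangle$ multiplies $\sigma$ by $v$ if $\sigma(N)=N$. Otherwise it deletes $N$ from its cycle. It therefore sends $g\in\C[\mathfrak S_N]$ to $\operatorname{pr}(g(v+\mathsf x_N))$, where $\mathsf x_N=\sum_{r<N}(r\ N)$ is the Jucys--Murphy element and $\operatorname{pr}$ discards the permutations outside $\mathfrak S_{N-1}$. Let $\lambda\in\Lambda$ have $N$ boxes, and let $\lambda'$ be obtained by removing a box of content $\mathsf c$. Take for $g$ the product of the central idempotents of $\lambda$ and $\lambda'$. Then $g\mathsf x_N=\mathsf cg$, and $\operatorname{pr}(g)$ is a nonzero multiple of the idempotent of $\lambda'$. So $\lambda'\in\Lambda$ unless $\mathsf c=-v$.

Distinct removable boxes have distinct contents. A minimal element of $\Lambda$ is therefore empty or a rectangle whose corner has content $-v$, that is, one of the $\lambda(a)$. These are nested, so $\Lambda=\{\lambda\mid\lambda\supset\lambda(a)\}$ for one $a\leq b$.
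\end{proof}

Let $I$ be a nonzero ideal of $\cW_\infty(l\alpha-v)$. In any bounded range of weights, the map to $\cY(l;V_b)$ is bijective for large $b$. By Claim~\ref{cl}, $\ch I=\chi_a$, where $a$ is determined by the lowest weight of $I$. If $I'$ is an ideal whose lowest weight is not smaller, the same argument gives $\ch(I+I')=\chi_a$, so that $I'\subset I$. The theorem follows.
\end{proof}

In particular, $\cY(l;\C^{c|d})$ is simple if and only if $cd=0$. The elementary operators of the introduction are therefore $\cL_x=\alpha\partial+J$, $\cL_z=\cL_{\C^{1|0}}$ and $\cL_w=\cL_{\C^{0|1}}$, together with the operator $\cL_y$ of the next section.

\section{Miura algebras and the relation $xy=z^mw^n$}
We write $\cL\sim\cL'$ if two admissible operators have the same parameter $h$ and define the same ideal of $\cW_\infty(h)$. This relation is compatible with products.

\begin{Proposition}\label{prod}
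Any product as in Lemma~\ref{limit} defines the ideal $I(l;V)$.
\end{Proposition}
\begin{proof}
Let $\cN$ be the algebra generated by the product. By Lemma~\ref{limit}, $\ch\cN\geq\ch\cY(l;V)$ coefficientwise. By Theorem~\ref{ideals}, it remains to exclude that $\cN$ surjects onto $\cY(l;V\oplus\C^{1|1})$. We compare the growth of the characters as $q\to1^-$.

For a superspace $X$, put $\delta(X)=\dim X_{\bar0}+\frac12\dim X_{\bar1}$. For every $s>0$,
\[
(1-q)\log\ch\Sym(q^sX[q])\longrightarrow\zeta(2)\,\delta(X).
\]
Clearly $\ch M\leq(\ch\Sym(q^{1/2}(U\otimes V)[q]))^2$ for $0<q<1$. In the other direction, the Cauchy--Schwarz inequality gives
\[
\big(\ch\Sym(q^{l/2+1}(U\otimes V)[q])\big)^2=\Big(\sum_\lambda q^{(l+1)|\lambda|/2}s_\lambda(q)\dim S_\lambda V\Big)^2\leq\ch M\cdot\ch\Sym(q\End V).
\]
The last factor grows only like a power of $(1-q)^{-1}$. Hence
\[
(1-q)\log\ch\cY(l;V)\longrightarrow\zeta(2)\big(l\,\delta(\End U)+2\delta(U\otimes V)\big).
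\]
This limit is additive in $(l,V)$. So the algebra $\cA^{\otimes l}\otimes\bigotimes_\nu\cY(0;V_\nu)$, which contains $\cN$, has the same growth as $\cY(l;V)$. The growth of $\cY(l;V\oplus\C^{1|1})$ is strictly larger.
\end{proof}

\begin{Proposition}\label{xy}
The simple quotient of $\cW_\infty(-\kappa)$ is $\cA^{u-\kappa}(U)$, and $\cL_x\cL_y\sim\cL_U\sim\cL_y\cL_x$.
\end{Proposition}
\begin{proof}
Take $V=U$, and localize $\cW(0;V)$ by inverting the matrix $\gamma$. Put $g=\gamma^{-1}$, which is of type $\beta$. We give $\gamma$ weight $0$ and $\beta$ weight $1$; this does not change the weights of invariants. Lemmas~\ref{proj} and \ref{rec} apply to the localized algebra. Let
\[
J=gJ^V\gamma+\alpha g\partial\gamma+\tr(g\partial\gamma).
\]
This is the gauge transform of $J^V$ by $\gamma$. It satisfies the OPEs of $\cA$ and commutes with $K$ and $\gamma$. From $(\beta_{ja})_{(0)}g_{ib}=g_{ia}g_{jb}$, we obtain
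\[
(K_{ba})_{(-1)}g_{ib}=\big(gJ^V+\beta+\tr(g\partial\gamma)g\big)_{ia}.
\]
On the other hand, $\alpha\partial g+Jg=gJ^V+\tr(g\partial\gamma)g$. Thus $\beta=(\alpha D+J)(-g)$. Since $Q_0(-g)=1$, Lemma~\ref{rec} gives
\begin{equation}\label{Ly}
\cL_U=(\alpha\partial+J)\cL_y,\qquad\cL_y=\sum_{r\geq0}Q_r(-g)(\alpha\partial)^{-\kappa/\alpha-r}.
\end{equation}

Let $\mathcal T$ be the subalgebra generated by $K$, $\gamma$ and $g$, and let $\cV$ be the commutant of $K$ in $\mathcal T$. It contains the coefficients of $\cL_y$ and commutes with $J$. Since $\cA$ is simple, $\cA\otimes\cV$ embeds in the localized algebra. By Lemma~\ref{add}, $\cL_y$ is admissible.

The algebra $\mathcal T$ is freely generated under the negative modes of $K$ by the differential algebra of $\gamma^{\pm1}$. By Lemma~\ref{proj}, $\cV$ is isomorphic as a graded space to the invariants of the latter, which are the differential polynomials in $g\partial\gamma$. So $\ch\cV=\ch\cA$. Let $W^{(1)}$ be the first coefficient of $\cL_y$. By \eqref{gauge}, the matrix
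\begin{equation}\label{dualcur}
I=W^{(1)}-\kappa^{-1}\tr W^{(1)}
\end{equation}
satisfies the OPEs of the simple algebra $\cA^{u-\kappa}(U)$. Hence $\cV=\cA^{u-\kappa}(U)$, and $\cL_y$ is the operator of the introduction. By \eqref{Ly}, $\cL_x\cL_y\sim\cL_U$.

For the opposite order, consider the adjoint $\cL^*=\sum_r(-1)^r(\alpha\partial)^{h/\alpha-r}\,{}^tW^{(r)}$. It generates the same algebra as $\cL$, and taking adjoints reverses products. Since $J\mapsto-{}^tJ$ is an automorphism of $\cA$, we have $\cL_x^*\sim\cL_x$. By interpolation, the adjoint of an admissible operator is admissible. Then $\cL_y^*\sim\cL_y$, because both generate a simple algebra. So $\cL_y\cL_x\sim(\cL_x\cL_y)^*$ generates an algebra with the character of $\cY(0;U)$, and Theorem~\ref{ideals} completes the proof.
\end{proof}

For $n=0$, the following symmetry was found in \cite{EP}; see also \cite{GRZ}.

\begin{Proposition}\label{dual}
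There are graded isomorphisms $\cW^\kappa_\infty(h)\cong\cW^{u-\kappa}_\infty(h)$ for all $h$, under which the coproduct corresponds to the opposite coproduct.
\end{Proposition}
\begin{proof}
Let $I$ be as in \eqref{dualcur}. Put $\tau=\alpha^{-1}\tr I$ and $(I^2)_{ij}=(I_{ik})_{(-1)}I_{kj}$, and write $\equiv$ for equality of off-diagonal entries. We claim that the coefficients of $\cL_y$ satisfy
\[
W^{(1)}=I+\tau,\qquad W^{(2)}\equiv I^2+\tau I-\alpha\partial I.
\]
The first formula is \eqref{dualcur}. For the second, put $I(\xi)=\tr(\xi I)$. By \eqref{gauge},
\[
I(\xi)_{(1)}W^{(2)}=-(\kappa+\alpha)(I+\tau)\xi,\qquad I(\xi)_{(2)}W^{(2)}=\kappa(\kappa+\alpha)\xi .
\]
By \eqref{aff},
\begin{align*}
I(\xi)_{(1)}I^2&\equiv-\alpha\xi I-\kappa I\xi-\alpha\tau\xi+(\tr\xi)I,&I(\xi)_{(2)}I^2&\equiv\kappa u\xi,\\
I(\xi)_{(1)}(\tau I)&\equiv-\kappa\tau\xi-(\tr\xi)I,&I(\xi)_{(2)}(\tau I)&\equiv0,\\
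I(\xi)_{(1)}\partial I&\equiv I\xi-\xi I,&I(\xi)_{(2)}\partial I&\equiv-2\kappa\xi.
\end{align*}
So the difference of the two sides is killed by all positive modes of $I$, and it vanishes.

Now let $W^{(r)}$ and $\check W^{(r)}$ be the coefficients of
\[
\cL_y^{[1]}\cdots\cL_y^{[l]}\qquad\text{and}\qquad(-\kappa\partial+I^{[l]})\cdots(-\kappa\partial+I^{[1]})
\]
respectively. The $\check W^{(r)}$ generate $\cW^{u-\kappa}_l$, and both operators have parameter $h=-l\kappa$. Writing $I=\sum_sI^{[s]}$ and $\tau=\alpha^{-1}\tr I$, we obtain from the claim
\[
\check W^{(1)}=I,\qquad W^{(1)}=I+\tau,\qquad W^{(2)}+\check W^{(2)}\equiv I^2+\tau I+(h+u)\partial I.
\]
By Theorem~\ref{two}, every $\check W^{(r)}$ is an expression in the $W^{(s)}$ with coefficients polynomial in $h$, and conversely. In particular, $\cW^\kappa_\infty(-l\kappa)$ and $\cW^{u-\kappa}_\infty(-l\kappa)$ both surject onto $\cW^{u-\kappa}_l$. By counting dimensions, both maps are bijective in weights $\leq l$. Interpolation now shows that these expressions define mutually inverse homomorphisms for all $h$. The statement on coproducts holds for $(h',h'')=(-l'\kappa,-l''\kappa)$ in weights $\leq\min(l',l'')$, hence in general.
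\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}\textup{(1)} and \textup{(2)}]
For words without $y$, the assertion is Proposition~\ref{prod}. In particular, $\cL_x$ commutes with $\cL_z$ and $\cL_w$ up to $\sim$, and $\cL_U$ is equivalent to the product attached to $z^mw^n$.

If a word contains both $x$ and $y$, some $x$ and some $y$ are separated only by letters $z$ and $w$. We move this $x$ next to the $y$ and replace the pair by $z^mw^n$, using Proposition~\ref{xy}. Repeating this, we reach a word for the same monomial in which $x$ or $y$ is absent.

The isomorphism of Proposition~\ref{dual} preserves simple quotients. It therefore exchanges the letters $x$ and $y$, fixes $z$ and $w$, and reverses words. So it turns a word without $x$ into a word without $y$ for the transcendental number $u-\kappa$, and Proposition~\ref{prod} applies again.
\end{proof}

\section{The determinant formula}
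In this section, we prove Theorem~\ref{T2} and Theorem~\ref{T1}(3). We first define the form. Modify the Sugawara vector of $\cA^{\otimes l}$ by multiples of $\partial\tr J^{[s]}$ so that $L_1J^{[s]}=(2s-l-1)\alpha$. The product $\cL$ of the operators $\alpha\partial+J^{[s]}$ then satisfies
\[
[L_1,\cL(t)]=(t^2\partial+(1+l)t)\cL(t)-\cL(t)(t^2\partial+(1-l)t),
\]
as one checks factor by factor. This gives
\begin{equation}\label{L1}
L_1W^{(r+1)}=r(h-r\alpha)W^{(r)}.
\end{equation}
By interpolation, $\partial$, the weight operator and $L_1$ define a M\"obius structure on $\cW_\infty$, and $L_1$ kills the weight one space. Hence $\cW_\infty$ has a unique invariant supersymmetric bilinear form with $(1,1)=1$ (\cite{Li}, \cite{Ro}). The adjoint of a mode of $X$ is a rational linear combination of modes of the $L_1^pX$. The radical is the maximal proper ideal. Let $\det_\Delta\in\Q[\alpha^{\pm1},h]$ be the Gram determinant of the ordered monomials of weight $\Delta$.

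It is enough to compute $\det_\Delta$ for transcendental $\kappa$, as a polynomial in $h$. This polynomial is not zero, since for $h=l\alpha$ the maximal ideal $I(l;0)$ vanishes in weights $\leq l$. For an ordered monomial $X$ in modes of $W^{(r_1)},W^{(r_2)},\ldots$, put $|X|=\sum_\nu(r_\nu-\frac12)$. Let $N_\Delta=2\sum_X|X|$, where $X$ runs over the ordered monomials of weight $\Delta$.

\begin{Claim}\label{c1}
The degree of $\det_\Delta$ is at most $N_\Delta$. The coefficient of $h^{N_\Delta}$ has the form $C\alpha^a\kappa^b$ with $C\in\Q$.
\end{Claim}
\begin{proof}
We compute in $\cA^{\otimes l}$ as $l=h/\alpha\to\infty$. A term of $W^{(r)}$ with $p$ currents has them in distinct tensor factors, and its coefficient is $O(l^{r-p})$. Consider the vacuum expectation of a product of modes of $W^{(r_1)},W^{(r_2)},\ldots$, and choose terms with $p_1,p_2,\ldots$ currents. The contribution vanishes unless every tensor factor that occurs carries at least two currents. So at most $\frac12\sum p_\nu$ factors occur, and the total contribution of such choices is $O(l^{\sum(r_\nu-p_\nu/2)})$. The largest exponent is $\sum(r_\nu-\frac12)$. It is reached only by the Wick pairings of the linear terms.

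By \eqref{L1}, adjoints obey the same bound. Thus $(X,X')$ has degree at most $|X|+|X'|$ in $l$, which proves the first assertion. The coefficients of $l^{|X|+|X'|}$ form the Gram matrix of the form induced on a symmetric superalgebra by a form on its generators. On the modes of $W^{(r)}(\xi)$ and $W^{(s)}(\eta)$ of a given weight, the latter is a rational number independent of $\xi,\eta$, multiplied by
\[
\alpha^{r+s-2}(\alpha\tr\xi\eta+\tr\xi\tr\eta).
\]
On the even and odd parts of $\End U$, the determinants of the form in parentheses are monomials in $\alpha$ and $\kappa$. This proves the second assertion.
\end{proof}

\begin{Claim}\label{c2}
The order of $\det_\Delta$ at $h=h_0$ is at least $\sum_{h_\mu=h_0}\dim(I_\mu)_\Delta$.
\end{Claim}
\begin{proof}
We may assume that $h_0\in\Z\alpha+\Z$, which is the set of all $h_\mu$. By Theorem~\ref{ideals} and Proposition~\ref{dual}, the $I_\mu$ with $h_\mu=h_0$ are all the nonzero proper ideals. They form a chain $I_0\supsetneq I_1\supsetneq\cdots$ with increasing lowest weights.

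Let $\cW_\infty(h_0)=\mathcal J^0\supset\mathcal J^1\supset\cdots$ be the Jantzen filtration with respect to $h-h_0$. It consists of ideals, each $\mathcal J^p/\mathcal J^{p+1}$ has a non-degenerate invariant form, and the order of $\det_\Delta$ is $\sum_{p\geq1}\dim\mathcal J^p_\Delta$. Suppose that an ideal $I$ lies strictly between $\mathcal J^{p+1}$ and $\mathcal J^p$. Its orthogonal complement in $\mathcal J^p$ is an ideal different from $\mathcal J^p$. It contains the lowest weight space of $\mathcal J^p$, because $I$ begins in a higher weight. This contradicts the description of the chain. So each step of the filtration descends by at most one step of the chain, and $\mathcal J^{p+1}\supset I_p$ for all $p$.
\end{proof}

\begin{Claim}\label{c3}
We have $\sum_\mu\dim(I_\mu)_\Delta=N_\Delta$.
\end{Claim}
\begin{proof}
A partition $\lambda$ contains exactly $|\lambda|$ non-empty rectangular partitions. By \eqref{chi},
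\[
\sum_{c,d\geq0}\ch I(l;\C^{c|d})=P_l(q)\sum_\lambda|\lambda|\,q^{l|\lambda|}s_\lambda(q)^2 .
\]
By \eqref{Cauchy}, the right side counts each ordered monomial as many times as it has factors $W^{(r)}$ with $r>l$. In the sum over $\mu$, the value $l=0$ occurs once. Each $l\geq1$ occurs twice, from $x^l$ and from $y^l$. So a factor $W^{(r)}$ is counted $2r-1$ times.
\end{proof}

By Claims~\ref{c2} and \ref{c3}, the nonzero polynomial $\det_\Delta$ is divisible by $\prod_\mu(h-h_\mu)^{\dim(I_\mu)_\Delta}$, which has degree $N_\Delta$. Claim~\ref{c1} now gives Theorem~\ref{T2}. Theorem~\ref{T1}(3) follows from it when $h\notin\Z\alpha+\Z$, and from Theorem~\ref{ideals} and Proposition~\ref{dual} otherwise.

\section{Affine super Yangians and cosets}
We now prove Theorem~\ref{T3}. Here $\mathcal U(\cV)$ is the universal enveloping algebra of $\cV$ in the sense of \cite{MNT}. We use the presentation of the affine super Yangian by the generators $H_{i,r},X^\pm_{i,r}$ $(r=0,1)$ given in \cite[Section 2]{U1}.

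\begin{Theorem}[{Ueda \cite[Section 5]{U1}}]\label{Ueda}
Under the assumptions of Theorem~\ref{T3}, there is for each $l\geq2$ a homomorphism $\Phi$ from $Y_{\ve_1,\ve_2}(\widehat{\mathfrak{sl}}(m|n))$ to $\mathcal U(\cW_l)$. It sends the generators with $r=0$ to the Chevalley generators of the affine $\mathfrak{sl}(U)$-currents in $W^{(1)}$. The images of the generators with $r=1$ are explicit expressions, polynomial in $l$, in the modes of $W^{(1)}$ and $W^{(2)}$. In particular, with parity signs suppressed,
\[
\Phi(X^+_{1,1})=(W^{(2)}_{21})_{(1)}+\tfrac12(W^{(1)}_{21})_{(0)}-\sum_{p\geq0}(W^{(1)}_{11})_{(-p)}(W^{(1)}_{21})_{(p)}-\sum_{p\geq1}\sum_{j\geq2}(W^{(1)}_{j1})_{(-p)}(W^{(1)}_{2j})_{(p)}.
\]
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{T3}]
In \cite{U1}, the defining relations of the Yangian are deduced from the OPEs among $W^{(1)}$ and $W^{(2)}$ listed in Section~4 of that paper, with $l$ entering only as a scalar. These OPEs are polynomial in $l$, so they hold in $\cW_\infty(h)$ with $l=h/\alpha$. The formulas of Theorem~\ref{Ueda} therefore define a homomorphism $\Phi$ to $\mathcal U(\cW_\infty(h))$.

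Let $\mathcal C$ be the closure of its image, and let $\cV$ be the set of vectors all of whose modes lie in $\mathcal C$. This is a vertex subalgebra, and it contains $W^{(1)}(\xi)$ for $\xi\in\mathfrak{sl}(U)$. Put
\[
\sigma=u^{-1}\tr W^{(1)},\qquad X=W^{(2)}_{21}-\sigma_{(-1)}W^{(1)}_{21}.
\]
The entries of $W^{(1)}-\sigma$ lie in $\cV$, and $\sigma$ commutes with them. So the formula for $\Phi(X^+_{1,1})$ shows that $X_{(1)}\in\mathcal C$. For $\xi=e_{11}-e_{22}$, the relations \eqref{gauge} give
\[
[W^{(1)}(\xi)_{(p)},X_{(1)}]=2X_{(p+1)}+p(h-\alpha)(W^{(1)}_{21})_{(p)}\qquad(p\in\Z).
\]
Hence $X\in\cV$. Next, by \eqref{gauge} again,
\[
W^{(1)}(e_{21})_{(1)}X=(h-\alpha)W^{(1)}_{22}-h\sigma=(h-\alpha)(W^{(1)}_{22}-\sigma)-\alpha\sigma .
\]
Thus $\sigma\in\cV$, and so $\cV$ contains $W^{(1)}$ and $W^{(2)}_{21}$. The zero modes of $W^{(1)}$ produce the other off-diagonal entries of $W^{(2)}$. By Theorem~\ref{two}, $\cV=\cW_\infty(h)$, so the image is dense. The assertion on cosets follows from Theorem~\ref{T1}(2).
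\end{proof}

\appendix
\section{The proof of Theorem~\ref{two}}
The matrix \eqref{symb} satisfies
\[
(t-t')\{\tr(\xi T(t)),T(t')\}=T(t')\xi T(t)-T(t)\xi T(t')
\]
for the Lie--Poisson bracket. Indeed, this holds for one factor by \eqref{aff}, and it is preserved by products. The symbol of a $(0)$-product of generators is the bracket of their symbols. Taking the coefficient of $t^{-1}t'^{-r}$ and interpolating, we obtain in $\cW_\infty$
\begin{equation}\label{RTT}
W^{(2)}(\xi)_{(0)}W^{(r)}=[W^{(r+1)},\xi]+W^{(r)}\xi W^{(1)}-W^{(1)}\xi W^{(r)}+(\text{terms of degree}\leq r).
\end{equation}
The last terms have weight $r+1$. They are combinations of entries of $\partial W^{(r)}$ and of monomials in the $W^{(s)}$ with $s<r$.

Let $\cV$ be the subalgebra generated by the elements in Theorem~\ref{two}. We prove by induction on $r\geq2$ that $\cV$ contains all entries of $W^{(s)}$ for $s<r$, and $W^{(r)}(\eta)$ for $\eta\in\mathfrak{sl}(U)$. For $r=2$, this follows by applying the zero modes of $W^{(1)}$.

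Assume the statement for $r$, and put $X=W^{(r)}_{11}$. Modulo $\cV$, the matrix $W^{(r)}$ is $X$ times the identity. Take $\xi=e_{12}$ in \eqref{RTT} and pair the result with $e_{21}$. Setting $\eta=[e_{12},e_{21}]$, we find
\[
W^{(r+1)}(\eta)-W^{(1)}(\eta)_{(-1)}X+f\,\partial X\in\cV
\]
for some $f\in\Q[\alpha^{\pm1},h]$. Apply $W^{(1)}(e_{11})_{(1)}$ to this element, and note that $\tr(\eta\,\hat e_{11})=1$. By \eqref{gauge}, the three terms give $(h-r\alpha)X$, $-hX$ and $0$ modulo $\cV$. Hence $r\alpha X\in\cV$, and $\cV$ contains all entries of $W^{(r)}$. Now \eqref{RTT} shows that $\cV$ contains the entries of $[W^{(r+1)},\xi]$ for all $\xi$. These span the $W^{(r+1)}(\eta)$ with $\eta\in\mathfrak{sl}(U)$, which completes the induction.\qed

\end{document}
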